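# A direct proof of the range theorem for reduced filtered K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arklint, Bentmann and Katsura determined the range of reduced filtered K-theory on purely infinite Cuntz–Krieger algebras and graph C\*-algebras. Their proof glues graphs recursively, using the range theorems for simple algebras and for extensions. We give a direct proof that uses neither. One formula presents the given invariant by a block triangular integer matrix, and a second turns that matrix into a graph. The same construction gives the infinite, finite and unital versions of the theorem.

## 1. The theorem

### The invariant

Let $X$ be a finite $T_0$-space, ordered by $x\le y$ if $x\in\overline{\{y\}}$. Its open sets are the upward closed sets. Put
$$U_x=\{y: y\ge x\},\qquad \partial x=\{y:y>x\},$$
and write $y\to x$ if $y$ is a minimal element of $\partial x$. We compose maps from right to left.

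An *$\mathcal R$-module* $M$, in the sense of [ABK, §3], consists of abelian groups and homomorphisms
$$F_x\xrightarrow{\ \delta_x\ }B_x\xrightarrow{\ i_x\ }G_x\quad(x\in X),\qquad j_{yx}\colon G_y\to B_x\quad(y\to x).$$
One requires that $i_x\delta_x=0$, and that the composite $G_y\to B_x$ along a chain $y\to\cdots\to x$ does not depend on the chain. In [ABK] the three groups are called $M(x_1)$, $M(\widetilde\partial x_0)$ and $M(\widetilde x_0)$. Let $\gamma_{yx}\colon G_y\to G_x$, for $y\ge x$, be the resulting composites, and put
$$C_x=\operatorname{coker} i_x .$$
The module is *exact* if the following hold for every $x$.

* **(E1)** $\ker i_x=\operatorname{im}\delta_x$.
* **(E2)** The map $(j_{yx})\colon\bigoplus_{y\to x}G_y\to B_x$ is onto. Its kernel is generated by the elements $\gamma_{zy}(g)-\gamma_{zy'}(g)$, where $y,y'\to x$, $z\ge y,y'$ and $g\in G_z$.

For an open set $U$, let
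$$G(U)=\operatorname*{colim}_{y\in U}G_y=\Big(\bigoplus_{y\in U}G_y\Big)\Big/\big\langle g-\gamma_{zy}(g): z\ge y\text{ in }U,\ g\in G_z\big\rangle .$$
Clearly $G(U_x)=G_x$. Condition (E2) says exactly that the canonical map $G(\partial x)\to B_x$ is an isomorphism. Indeed, a family of homomorphisms $(f_y)_{y\to x}$ into a group kills the elements in (E2) if and only if, for each $z>x$, the map $f_z=f_y\gamma_{zy}$ is independent of the choice of $y$ with $z\ge y\to x$. Such a family is the same thing as a homomorphism out of $G(\partial x)$.

For exact $M$ we therefore identify $B_x=G(\partial x)$. The maps $i_x$ and $j_{yx}$ are then induced by inclusions of open sets.

A *C\*-algebra over $X$* is a C\*-algebra $A$ with a map $U\mapsto A(U)$ from open sets to ideals that preserves infima and suprema. It is *tight* if this map is a lattice isomorphism. Its *reduced filtered K-theory* $\mathrm{FK}_{\mathcal R}(A)$ is the $\mathcal R$-module
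$$F_x=K_1\big(A(U_x)/A(\partial x)\big),\qquad B_x=K_0(A(\partial x)),\qquad G_x=K_0(A(U_x)).$$
Here $\delta_x$ is the index map, and the other maps are induced by inclusions.

### Statement

All graphs are countable. We use the conventions of [Ra], so a vertex $v$ is *regular* if $0<|r^{-1}(v)|<\infty$. Say that a graph $E$ *realises* $M$ if every vertex supports at least two loops, $C^*(E)$ is purely infinite and tight over $X$, and $\mathrm{FK}_{\mathcal R}(C^*(E))\cong M$.

**Theorem** ([ABK, Theorems 4.4 and 5.5]). *Let $M$ be an exact $\mathcal R$-module of countable groups in which every $F_x$ is free.*

**(a)** *$M$ is realised by a graph all of whose vertices are regular.*

**(b)** *This graph can be chosen finite if and only if, for all $x$, the groups $F_x$ and $G_x$ are finitely generated and $\operatorname{rank}F_x=\operatorname{rank}C_x$. Its algebra is then a Cuntz–Krieger algebra.*

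**(c)** *Suppose that $C_x$ is finitely generated and $\operatorname{rank}F_x\le\operatorname{rank}C_x$ for all $x$. Let $m\in G(X)$. Then $M$ is realised by a graph $E$ with finitely many vertices, in such a way that the induced map $G(X)\to K_0(C^*(E))$ is an isomorphism sending $m$ to $[1]$. All vertices can be chosen regular if and only if $\operatorname{rank}F_x=\operatorname{rank}C_x$ for all $x$.*

Parts (a) and (b) are the main theorem of [ABK], and (c) is its unital version. Countability is implicit in [ABK], and is necessary because $C^*(E)$ is separable. In [ABK, §5] the group containing $m$ is written as a cokernel indexed by sets $\inf(x,x')$. We read these as sets of common upper bounds, as the proof of [ABK, Lemma 5.2] requires. The cokernel is then $G(X)$.

### Previous work

Restorff [Re] classified purely infinite Cuntz–Krieger algebras up to stable isomorphism by $\mathrm{FK}_{\mathcal R}$, an analogue of the K-web of Boyle and Huang [BH]. The range of K-theory for simple purely infinite graph algebras is due to Szymański [Sz]. Eilers, Katsura, Tomforde and West [EKTW] gave a shorter proof and settled the case of one non-trivial ideal.

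For general $X$, the only proof we know is that of [ABK]. It has three stages.

1. Each simple subquotient is realised by a graph, using [EKTW, Propositions 3.3 and 3.6].
2. These graphs are attached one at a time, using the gluing and positivity results [EKTW, Propositions 4.3 and 4.7]. Each step needs an exactness theorem for real rank zero C\*-algebras, applied to the algebra built so far.
3. For the unit, the recursion is repeated while tracking classes in a sequence of quotients. This uses [EKTW, Proposition 4.8] and an extension argument from [ABK2].

Later work [AP, ABCPV] realises regular refinement monoids by graphs. Those statements concern $K_0$-data and do not prescribe $K_1$-groups or index maps.

### What is new

The contribution of this paper is the proof. It uses none of the results in stages 1–3, and no other realisation theorem.

The recursion in [ABK] keeps prescribed diagonal blocks and non-negative entries at every step. We drop both constraints. The relations belonging to a point $x$ can then be written down independently of those belonging to other points (Lemma 1). Positivity and the ideal lattice are arranged afterwards, for the whole matrix at once (Lemma 2). The unit costs one extra generator for each point.

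Lemma 1 is a lifting argument in the tradition of the horseshoe lemma; compare [EKTW, Proposition 4.3]. Lemma 2 adapts the vertex-doubling device used for simple algebras in the proof of [EKTW, Proposition 3.3]. We apply that device across all blocks simultaneously, with weights that control the unit.

## 2. Standard facts about graph algebras

We need only the usual dictionary between a graph and its algebra, which [ABK] also uses.

A set $H\subseteq E^0$ is *hereditary* if $r(e)\in H$ implies $s(e)\in H$. It is *saturated* if it contains every regular $v$ with $s(r^{-1}(v))\subseteq H$. A *breaking vertex* for a saturated hereditary set $H$ receives infinitely many edges, of which a finite non-zero number come from outside $H$. *Condition (K)* says that no vertex is the base of exactly one first-return path. Let $I_H$ be the ideal generated by the vertex projections $p_v$, $v\in H$.

Write $\mathbb ZS$ for the free abelian group on a set $S$. For a regular vertex $v$ put
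$$Dv=\sum_{r(e)=v}s(e)-v\ \in\ \mathbb ZE^0 .$$
For $S\subseteq E^0$, let $D_S\colon\mathbb Z(S\cap E^0_{\rm reg})\to\mathbb ZS$ be $D$ followed by the coordinate projection.

In (G1) and (G2), $E$ satisfies Condition (K) and has no breaking vertices.

**(G1)** [DT, Theorem 3.5]. The map $H\mapsto I_H$ is a lattice isomorphism from the saturated hereditary sets onto the ideals of $C^*(E)$.

**(G2)** [CET, Theorem 4.1]. For saturated hereditary $H$, the map $v\mapsto[p_v]$ induces an isomorphism $\operatorname{coker}D_H\cong K_0(I_H)$. For saturated hereditary $H'\subseteq H$, there is an isomorphism $\ker D_{H\setminus H'}\cong K_1(I_H/I_{H'})$ under which the index map is
$$\xi\longmapsto[D\xi]\in\operatorname{coker}D_{H'} .$$
The exponential map of this extension is zero.

To get this form of (G2), apply the cited theorem to the subgraph on $H$, whose algebra is a full corner of $I_H$.

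**(G3)** [HS, Theorem 2.3]. If $E$ has no breaking vertices and every vertex supports two loops, then $C^*(E)$ is purely infinite. If $C^*(E)$ is purely infinite, then $E$ satisfies Condition (K) and has no breaking vertices.

Finally, the Cuntz–Krieger algebras are the algebras of finite graphs without sinks or sources; see [Ra, Remark 2.8].

## 3. From the module to a matrix

Let $P_x$ and $Q_x$ ($x\in X$) be free abelian groups. For $Y\subseteq X$ write $P_Y=\bigoplus_{y\in Y}P_y$, and likewise $Q_Y$. A *block map* is a homomorphism
$$d\colon Q_X\to P_X\quad\text{with}\quad d(Q_x)\subseteq P_{U_x}\ \text{ for all }x .$$
Let $d_Y\colon Q_Y\to P_Y$ be $d$ followed by the projection. For open $Y$ this is just the restriction of $d$, and $d_x=d_{\{x\}}$ is a diagonal block.

A block map defines an $\mathcal R$-module $M(d)$, with groups
$$\ker d_x\xrightarrow{\ \xi\mapsto[d\xi]\ }\operatorname{coker}d_{\partial x}\longrightarrow\operatorname{coker}d_{U_x}.$$
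All maps between cokernels are induced by inclusions.

Now let $M$ be exact with every $F_x$ free. Choose any surjections
$$\pi_x\colon P_x\to G_x$$
from free abelian groups; no compatibility between them is needed. For each open $U$ they add up to a surjection $\pi_U\colon P_U\to G(U)$, and these surjections commute with inclusions of open sets. Put
$$N_x=\ker(P_x\to G_x\to C_x),\qquad Q_x=N_x\oplus F_x .$$
The group $N_x$ is free, being a subgroup of $P_x$. Moreover $\pi_x(N_x)\subseteq i_x(B_x)$, and $\pi_{\partial x}\colon P_{\partial x}\to B_x$ is onto. So there are lifts $a_x\colon N_x\to P_{\partial x}$ and $b_x\colon F_x\to P_{\partial x}$ with
$$i_x\pi_{\partial x}a_x=\pi_x|_{N_x},\qquad \pi_{\partial x}b_x=\delta_x .$$
Define a block map by
$$\boxed{\,d(n,f)=n-a_xn+b_xf\,}\qquad (n\in N_x,\ f\in F_x). \tag{1}$$

**Lemma 1.** *For every open $U$, the map $\pi_U$ induces an isomorphism $\operatorname{coker}d_U\cong G(U)$. Also $\ker d_x=F_x$. These identifications give $M(d)\cong M$.*

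*Proof.* We have $d_x(n,f)=n$, so $\ker d_x=F_x$. Also $\pi_{\partial x}d(0,f)=\delta_xf$. It therefore suffices to show that $L_U:=\ker\pi_U$ equals $d(Q_U)$.

The inclusion $d(Q_U)\subseteq L_U$ holds because
$$\pi_{U_x}d(n,f)=\pi_xn-\pi_xn+i_x\delta_xf=0 .$$
For the reverse inclusion we show
$$\text{(i)}\ \ L_U=\sum_{x\in U}L_{U_x},\qquad\qquad\text{(ii)}\ \ L_{U_x}\subseteq d(Q_x)+L_{\partial x}.$$
Since $\partial x\subsetneq U$ for $x\in U$, these give $L_U\subseteq d(Q_U)$ by induction on $|U|$.

(i) Let $L'\subseteq L_U$ be the sum on the right. The maps $G_x\cong P_{U_x}/L_{U_x}\to P_U/L'$ are compatible with the $\gamma_{yx}$. They therefore define a map $G(U)\to P_U/L'$, whose composite with $\pi_U$ is the quotient map. Hence $L_U\subseteq L'$.

(ii) Let $p+q\in L_{U_x}$, with $p\in P_x$ and $q\in P_{\partial x}$. Then $\pi_xp=-i_x\pi_{\partial x}q$. Thus $p\in N_x$ and $i_x\pi_{\partial x}(q+a_xp)=0$. By (E1) there is $f\in F_x$ with $\pi_{\partial x}(q+a_xp)=\delta_xf$. Then
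$$p+q-d(p,f)=q+a_xp-b_xf\in L_{\partial x}.\qquad\square$$

## 4. From the matrix to a graph

Let $V_x$ ($x\in X$) be disjoint, non-empty, countable sets, with subsets $R_x\subseteq V_x$. Write $V_Y=\bigcup_{y\in Y}V_y$, $V=V_X$ and $R=\bigcup_xR_x$. Let $V'=\{v':v\in V\}$ be a second copy of $V$.

**Lemma 2.** *Let $d$ be a block map with $P_x=\mathbb ZV_x$ and $Q_x=\mathbb ZR_x$. Let $c_v$ ($v\in V$) be positive integers. Then $M(d)$ is realised by a graph $E$ with*
$$E^0=V\sqcup V',\qquad E^0_{\rm reg}=R\sqcup V' .$$
*On $K_0$ the identification is given by $v\mapsto[p_v]$, which induces $\operatorname{coker}d_U\cong K_0(C^*(E)(U))$ for every open $U$. Moreover $[p_{v'}]=-c_v[p_v]$.*

*Proof.* **The graph.** Put $dv=0$ for $v\in V\setminus R$, and write $dv=\sum_w d_{vw}w$. Number the elements of each $V_x$ consecutively from $1$, and let $\nu(v)$ be the number of $v$. For $v\in V_x$ and $w\in V_y$ put
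$$\varepsilon_{vw}=\begin{cases}1&\text{if }y\ge x\text{ and }\nu(w)\le\nu(v)+1,\\0&\text{otherwise.}\end{cases}$$
With $z_v=v'+c_vv$, define
$$\boxed{\,Dv'=z_v,\qquad Dv=dv+\sum_{w\in V}\big(|d_{vw}|+\varepsilon_{vw}\big)z_w\,}\qquad(v\in V). \tag{2}$$
These are finite sums of vertices with non-negative coefficients. If $\varepsilon_{vw}=1$, then both $w$ and $w'$ occur in $Dv$. In particular, every $u\in V\sqcup V'$ occurs in $Du$.

For $u,t\in V\sqcup V'$, draw as many edges with range $u$ and source $t$ as the coefficient of $t$ in $u+Du$. Then add countably infinitely many loops at each vertex of $V\setminus R$. This is the graph $E$. Its regular vertices are $R\sqcup V'$, and on them $D$ is the map of §2.

Every vertex supports two loops. Hence Condition (K) holds and every set of vertices is saturated. Every non-regular vertex supports infinitely many loops, so there are no breaking vertices. By (G3), $C^*(E)$ is purely infinite.

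**Ideals.** For open $U$, the set $H_U=V_U\sqcup V_U'$ is hereditary by (2). Conversely, let $H$ be hereditary. It contains $v$ if and only if it contains $v'$. If it contains $v\in V_x$, then it contains every $w$ with $\varepsilon_{vw}=1$. So for each $y\ge x$ it contains the first element of $V_y$, and then successively all of $V_y$. Thus $H=H_U$ for a unique open $U$. By (G1), setting $C^*(E)(U)=I_{H_U}$ makes $C^*(E)$ tight over $X$.

**K-theory.** Regard $D$ as a block map, with groups $\mathbb Z(R_x\sqcup V_x')$ and $\mathbb Z(V_x\sqcup V'_x)$ at $x$. Then (G2) says that $\mathrm{FK}_{\mathcal R}(C^*(E))\cong M(D)$. Define surjections
$$\begin{aligned}\alpha&\colon\mathbb Z(R\sqcup V')\to\mathbb ZR,& v&\mapsto v,& v'&\mapsto0,\\ \beta&\colon\mathbb Z(V\sqcup V')\to\mathbb ZV,& v&\mapsto v,& v'&\mapsto-c_vv .\end{aligned}$$
They preserve the summands belonging to each $x$. Since $\beta z_v=0$, we have $\beta D=d\alpha$.

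Let $Y$ be open or a single point. Over $Y$, the kernel of $\alpha$ has basis $(v')_{v\in V_Y}$ and the kernel of $\beta$ has basis $(z_v)_{v\in V_Y}$. The map $D_Y$ sends the first basis bijectively to the second. By the snake lemma, $\alpha$ and $\beta$ induce isomorphisms
$$\ker D_Y\cong\ker d_Y,\qquad\operatorname{coker}D_Y\cong\operatorname{coker}d_Y .$$
These commute with inclusions of open sets. They commute with the index maps because $\beta D=d\alpha$. Hence $M(D)\cong M(d)$. The assertions about $[p_v]$ and $[p_{v'}]$ follow from the formula for $\beta$. $\square$

## 5. Proof of the theorem

Choose for each $x$ a non-empty countable generating family $(g_v)_{v\in V_x}$ of $G_x$, with repetitions allowed. Apply Lemma 1 with $P_x=\mathbb ZV_x$ and $\pi_x(v)=g_v$. To apply Lemma 2, it only remains to index a basis of $Q_x=N_x\oplus F_x$ by a subset $R_x\subseteq V_x$. If $R_x=V_x$ for all $x$, then all vertices of the resulting graph are regular.

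**Part (a).** Choose the families so that $g_v=0$ for infinitely many $v\in V_x$. Then $N_x$, and hence $Q_x$, has countably infinite rank. Take $R_x=V_x$ and all $c_v=1$.

**Existence in (c).** Every $G_x$ is finitely generated. This follows by downward induction on $x$, since $C_x$ is finitely generated and $B_x$ is a quotient of $\bigoplus_{y>x}G_y$.

Represent $m$ by $(m_x)\in\bigoplus_xG_x$. Choose each $V_x$ finite and containing an element $u_x$ with $g_{u_x}=-m_x$. Since $P_x/N_x\cong C_x$,
$$\operatorname{rank}Q_x=|V_x|-\operatorname{rank}C_x+\operatorname{rank}F_x\le|V_x| .$$
So a suitable $R_x\subseteq V_x$ exists, and $R_x=V_x$ when $\operatorname{rank}F_x=\operatorname{rank}C_x$.

Take $c_{u_x}=2$ for each $x$, and $c_v=1$ for all other $v$. Then
$$[1]=\sum_{v\in V}\big([p_v]+[p_{v'}]\big)=\sum_{v\in V}(1-c_v)[p_v]=-\sum_{x\in X}[p_{u_x}].$$
The isomorphism $G(X)\cong\operatorname{coker}d_X\cong K_0(C^*(E))$ of Lemmas 1 and 2 sends the class of $g_v$ to $[p_v]$. It therefore sends $m$ to $[1]$.

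**Existence in (b).** Apply (c) with $m=0$. The graph has finitely many vertices, all regular, so it is finite. It has no sinks or sources, so its algebra is a Cuntz–Krieger algebra.

**Necessity in (b) and (c).** Let $E$ realise $M$, and put $A=C^*(E)$. By (G3) and (G1), $A(\partial x)=I_{H'}$ and $A(U_x)=I_H$ for saturated hereditary sets $H'\subseteq H$. With $S=H\setminus H'$, (G2) gives
$$F_x\cong\ker D_S,\qquad G_x\cong\operatorname{coker}D_H,\qquad C_x\cong\operatorname{coker}D_S. \tag{3}$$
If $E^0$ is finite, these groups are finitely generated, and
$$\operatorname{rank}C_x-\operatorname{rank}F_x=|S\setminus E^0_{\rm reg}| . \tag{4}$$
This is zero when all vertices are regular. $\square$

## 6. The hypotheses are necessary

The theorem is now proved. To see that it describes the whole range, one also needs the converse [ABK, Proposition 4.3]. We include the argument, which is essentially that of [ABK], for completeness.

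Let $A$ be any purely infinite graph algebra over $X$, and let $M=\mathrm{FK}_{\mathcal R}(A)$. The derivation of (3) and (4) used only pure infiniteness. So each $F_x$ is free. The hypotheses of (c) hold if $A$ is unital, and the conditions in (b) hold if $A$ is a Cuntz–Krieger algebra. It remains to check exactness, and (E1) is part of the six-term sequence.

For (E2), we show by induction on $|U|$ that $G(U)\to K_0(A(U))$ is an isomorphism. This is clear if $U$ is empty or equals some $U_x$. Otherwise $U=U'\cup U''$ for two smaller open sets. The exponential maps vanish by (G2), so the Mayer–Vietoris sequence gives an exact sequence
$$K_0(A(U'\cap U''))\to K_0(A(U'))\oplus K_0(A(U''))\to K_0(A(U))\to0 .$$
The corresponding sequence for $G(\cdot)$ is exact by the definition of the colimit, because every comparable pair in $U$ lies in $U'$ or in $U''$. Comparing the two sequences completes the induction. Taking $U=\partial x$ gives (E2).
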